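\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\header}[1]{\bigskip\noindent\textbf{#1.}~~}
\newcommand{\HH}{\mathcal{H}}

\title{\bfseries Cost Sharing over Combinatorial Domains:\\ Ascending Mechanisms for General Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic, weakly group-strategyproof mechanisms that share the cost of $m$ items among $n$ players. Birmpas, Markakis and Sch\"afer gave such a mechanism for symmetric submodular valuations and separable, $\alpha$-average decreasing costs. It is $\alpha$-budget balanced and $2\alpha^3H_n$-approximate for the social cost. They asked for extensions to other valuations and to non-separable costs.

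We give an ascending mechanism for \emph{arbitrary} non-decreasing valuations. For $\alpha$-average decreasing costs it is $\alpha m$-budget balanced and $\alpha mH_n$-approximate. For every submodular cost function, separable or not, it is $m$-budget balanced and $mH_{nm}$-approximate. For every subadditive cost function both factors are $O(m\log n\log(nm))$. For a fixed number of items and submodular costs, this lowers the best known ratio of a weakly group-strategyproof mechanism from $n$ to the optimal order $\log n$. We show that obviously strategyproof mechanisms, which include ours, cannot avoid the linear dependence on $m$ in either factor unless their ratio is $\Omega(\sqrt n)$.

For symmetric submodular valuations the factor $m$ disappears. We obtain exact budget balance and ratio $H_n$ for all separable subadditive costs. For $\alpha$-average decreasing costs we improve $2\alpha^3H_n$ to $\alpha H_n$, which is optimal up to a constant for mechanisms making polynomially many cost queries.
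\end{abstract}

\section{Introduction}

In combinatorial cost sharing, introduced by Dobzinski and Ovadia \cite{DO}, each of $n$ players has a private valuation for bundles of $m$ items. An item may be provided to many players, at a publicly known cost. A mechanism should resist manipulation by coalitions, collect roughly the cost that it incurs, and keep the social cost low. The social cost is the cost of the allocation plus the value that the players miss.

For one item and submodular costs, the Shapley value mechanism \cite{MS} does all this, with ratio $H_n=1+\frac12+\dots+\frac1n$ \cite{RS}. For several items, Birmpas, Markakis and Sch\"afer \cite[Theorem 3.4]{BMS} proved the following. If the valuations are symmetric submodular and the costs are separable and $\alpha$-average decreasing, then there is a polynomial-time, weakly group-strategyproof (WGSP) mechanism that is $\alpha$-budget balanced and $2\alpha^3H_n$-approximate.

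The restriction on valuations is strong. Players care only about how many items they get, so they all want the cheapest ones, and the analysis depends on this agreement. For general valuations, the only WGSP mechanism we know of in the literature is the Sequential Mechanism \cite{Moulin,DO}, whose ratio is $n$ even for one public good. Dobzinski and Ovadia asked whether this can be improved. Birmpas et al.\ asked for mechanisms that handle other valuations, non-separable costs, and cost functions outside their classes.

\header{Our Contributions}
The table compares our results with these two. All its mechanisms are deterministic and WGSP. We write $\HH=H_n$ if the cost function is separable and $\HH=H_{nm}$ otherwise.

\begin{center}\small
\begin{tabular}{lllll}
\hline
Valuations & Costs & Budget balance & Social cost & Source\\
\hline
general & subadditive & $1$ & $n$ & \cite{DO}\\
general & $\alpha$-average decreasing & $\alpha m$ & $\alpha mH_n$ & Thm.~\ref{thm:main}(a)\\
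general & submodular & $m$ & $m\HH$ & Thm.~\ref{thm:main}(b)\\
general & subadditive & $O(m\HH\log n)$ & $O(m\HH\log n)$ & Thm.~\ref{thm:main}(c)\\
\hline
sym.\ submod. & $\alpha$-average decreasing & $\alpha$ & $2\alpha^3H_n$ & \cite{BMS}\\
sym.\ submod. & separable subadditive & $1$ & $H_n$ & Thm.~\ref{thm:sym}(a)\\
sym.\ submod. & $\alpha$-average decreasing & $\alpha$ & $\alpha H_n$ & Thm.~\ref{thm:sym}(b)\\
\hline
\end{tabular}
\end{center}

Our main result, Theorem~\ref{thm:main}, allows arbitrary substitutes and complements among the items. It is strongest when many players share few services, and it improves on the ratio $n$ whenever $m=o(n/\log^2n)$.

The difficulty with general valuations is that a player who stays in an ascending auction has not said what she is staying for. If we promise one item at a low price and then raise the price of another, the players we counted on may walk away. We handle this by inflating prices by a factor $m$, freezing them, and making promises in order of increasing cost share. A summation by parts (Lemma~\ref{lem:sweep}) shows that, whatever the players want, there comes a moment at which those who have left have paid for all promises made. Prices can then safely rise again.

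Section~\ref{sec:sym} returns to the valuations of \cite{BMS}. Section~\ref{sec:lb} shows that the factor $m$ is necessary for obviously strategyproof mechanisms, and that the order $\alpha\log n$ is necessary in polynomial time.

\header{Related Work}
The social cost objective, and its analysis through sums of cost shares, are due to Roughgarden and Sundararajan \cite{RS}. Dobzinski et al.\ \cite{DMRS} showed that every strategyproof mechanism that recovers the cost of an excludable public good has ratio $\Omega(\log n)$.

The Potential Mechanism of \cite{DO} is strategyproof, recovers the cost and is $2H_n$-approximate for subadditive costs. It comes with no guarantee against coalitions, and it can overcharge by a factor $\Omega(n)$ for submodular costs and unit-demand valuations. Birmpas et al.\ also refined the analysis of the Sequential Mechanism, but their refinement gives no improvement for a public good.

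We use the egalitarian cost shares of Dutta and Ray \cite{DR} (see also Fujishige \cite{Fuj}). Bleischwitz, Monien and Schoppmann \cite{BlMS} used them to obtain budget balanced, $2H_n$-approximate mechanisms for one item and subadditive costs. Section~\ref{sec:sym} extends their mechanism to several items, in the spirit of the acyclic mechanisms of Mehta et al.\ \cite{MRS}. Obvious strategyproofness is due to Li \cite{Li}, who also observed that it implies WGSP. Letting a player either take a guaranteed option or wait is an idea familiar from Ausubel \cite{Aus} and from Pycia and Troyan \cite{PT}. Ron \cite{Ron} proved lower bounds for obviously strategyproof combinatorial auctions.

\section{Definitions and Notation}

Let $N$ be the set of $n$ players, $M$ the set of $m$ items, and $E=N\times M$ the set of \emph{pairs}. An allocation is a set $A\subseteq E$, in which player $i$ receives $A_i=\{j:(i,j)\in A\}$. For a vector $y$ we write $y(S)=\sum_{e\in S}y_e$.

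The valuations $v_i:2^M\to\mathbb R_{\ge0}$ and the cost function $C:2^E\to\mathbb R_{\ge0}$ are non-decreasing and vanish on the empty set. Valuations with no further restriction are called \emph{general}. A valuation is \emph{symmetric submodular} if $v_i(S)=\delta_1+\dots+\delta_{|S|}$ for some $\delta_1\ge\dots\ge\delta_m\ge0$.

Put $C(S\mid L)=C(S\cup L)-C(L)$. The cost function is
\begin{itemize}\itemsep0pt
\item \emph{subadditive} if $C(S\mid L)\le C(S)$ for all $S,L$;
\item \emph{submodular} if $C(S\mid L')\le C(S\mid L)$ for all $S$ and $L\subseteq L'$;
\item \emph{separable} if $C(A)=\sum_jc_j(\{i:(i,j)\in A\})$, where $c_j(\emptyset)=0$;
\item \emph{$\alpha$-average decreasing} \cite{BMS} if it is separable and $c_j(T)/|T|\le\alpha\,c_j(S)/|S|$ for all $j$ and $\emptyset\ne S\subseteq T\subseteq N$.
\end{itemize}
For $\alpha>1$, the last class contains functions that are not subadditive.

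A mechanism maps declared valuations $(b_i)_{i\in N}$ to an allocation $A$ and payments $p_i$. The utility of player $i$ is $v_i(A_i)-p_i$. Throughout, mechanisms are deterministic and must satisfy \emph{no positive transfers} (NPT), $p_i\ge0$, and \emph{individual rationality} (IR), $p_i\le b_i(A_i)$. We consider the following properties.

\begin{itemize}
\item \textbf{Weak Group-Strategyproofness (WGSP):} No coalition has a misreport that strictly benefits all its members. \emph{Strategyproofness} requires this for single players.

\item \textbf{Obvious Strategyproofness (OSP)} \cite{Li,GL}\textbf{:} The mechanism can be run as a tree of questions of the following kind. Each node $h$ carries a set of profiles $D(h)=\prod_iD_i(h)$, and the root carries all profiles. At an inner node, the set $D_i(h)$ of one player is partitioned among the children. Every profile reaches a leaf, which determines the outcome. Whenever $v,w\in D(h)$ and the valuations $v_i,w_i$ are separated at $h$, a player $i$ with valuation $v_i$ weakly prefers the outcome of $v$ to that of $w$.

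\item \textbf{Budget Balance:} The mechanism \emph{recovers the cost} if always $\sum_ip_i\ge C(A)$. It is \emph{$\beta$-budget balanced} if moreover $\sum_ip_i\le\beta\,C(A)$, and \emph{budget balanced} if $\beta=1$.

\item \textbf{Economic Efficiency:} The \emph{social cost} of $A$ is $\pi(A)=C(A)+\sum_i(v_i(M)-v_i(A_i))$. The mechanism is \emph{$\rho$-approximate} if under truthful reports $\pi(A)\le\rho\,\pi(A^*)$ for every allocation $A^*$.
\end{itemize}

Running times refer to value queries for costs, and to value and demand queries for valuations. A demand query returns a best bundle at given item prices, which may be infinite. It can be simulated by $2^m$ value queries.

\section{An Ascending Mechanism for General Valuations}\label{sec:mech}

\subsection{Definition of the Sweep Mechanism}

An \emph{ascending mechanism} maintains a set $X$ of \emph{active} players, a price $q_e$ for every pair $e$, and a set $L\subseteq E$ of \emph{locked} pairs. Initially $X=N$, $q=0$ and $L=\emptyset$. A pair $(i,j)$ is \emph{open} if $i\in X$ and $(i,j)\notin L$. Locking $(i,j)$ promises player $i$ that she may buy $j$ at its current price. It does not oblige her to buy it.

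A bundle $S\subseteq M$ is \emph{optimal} for $i$ if it maximizes $b_i(S)-q_i(S)$ over all subsets of $M$, where $q_i(S)=\sum_{j\in S}q_{ij}$. Player $i$ is \emph{satisfied} if some optimal bundle is contained in $L_i$. There are three operations.
\begin{itemize}\itemsep0pt
\item \emph{Raise} the prices of some open pairs.
\item \emph{Lock} some open pairs.
\item \emph{Poll}: every satisfied active player $i$ receives an optimal bundle $A_i\subseteq L_i$ (ties are broken by a fixed rule), pays $q_i(A_i)$ and leaves $X$.
\end{itemize}
The choice of operations may depend on the reports only through the results of earlier polls. The mechanism must reach $X=\emptyset$ after finitely many operations. A pair that ceases to be open never reopens and keeps its price. Hence, at the final prices, every $A_i$ is optimal for $i$ and the total payment is $q(A)$.

The Sweep Mechanism (Algorithm~\ref{alg:sweep}) is an ascending mechanism with a parameter $t\ge m$ and a \emph{share rule}. Given the locked set $L$ and the set $F$ of open pairs, the rule returns shares $y\in\mathbb R_{\ge0}^F$. We write $F_{\le x}=\{e\in F:y_e\le x\}$ and define $F_{<x}$ likewise.

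\begin{algorithm}[ht]
\small\DontPrintSemicolon
\caption{Sweep Mechanism}\label{alg:sweep}
Set $X=N$, $L=\emptyset$ and $q=0$.\;
\While{$X\ne\emptyset$}{
 Let $F$ be the set of open pairs and compute its shares $y$.\;
 Raise $q_e$ to $\max\{q_e,\,t\,y_e\}$ for all $e\in F$.\;
 Lock all $e\in F$ with $y_e=0$, and poll.\;
 Let $x_1<\dots<x_s$ be the distinct positive values of $y$.\;
 \While{$X\ne\emptyset$ and $|F|\le t|X|$}{
  \For{$k=1,\dots,s$}{
   Lock all open pairs $e$ with $y_e=x_k$, and poll.\;
   \textbf{Test:} exit the for-loop if the payments collected since entering it are at least $y(F_{\le x_k})$.\;
  }
 }
}
\end{algorithm}

An iteration of the outer loop is a \emph{round}, and an execution of the for-loop is a \emph{sweep}. The set $F$ and the shares $y$ stay fixed during a round, even when pairs of $F$ cease to be open.

\subsection{Two Properties and Two Share Rules}

The first property below yields cost recovery. The second controls overcharging and social cost.

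\begin{definition}
Shares $y$ for $(L,F)$ are \emph{covering} if $y(F_{\le x})\ge C(F_{\le x}\mid L)$ for all $x\ge0$. A vector $z\in\mathbb R_{\ge0}^E$ is \emph{$\gamma$-bounded} if $|U|\min_{e\in U}z_e\le\gamma\,C(U)$ for all non-empty $U\subseteq E$.
\end{definition}

For separable costs it suffices to check boundedness on sets $U$ that involve one item. The general case follows by summing over the items.

\header{Average shares}
For separable costs, let $y_{ij}=c_j(X)/|X|$ for $(i,j)\in F$, where $X$ is the active set at the start of the round. Under this rule all open pairs of an item have the same price and are locked together. Thus $F=X\times J$, where $J$ is the set of items without a locked pair. Each set $F_{\le x}$ has the form $X\times J'$ with $J'\subseteq J$, and
\[
y(X\times J')=\sum_{j\in J'}c_j(X)=C(X\times J'\mid L).
\]
So average shares are covering.

\header{Egalitarian shares}
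For an arbitrary cost function, start with $P_0=\emptyset$. While $P_{k-1}\ne F$, choose a non-empty $B_k\subseteq F\setminus P_{k-1}$ that minimizes
\[
r_k=C(B_k\mid L\cup P_{k-1})/|B_k|.
\]
Set $y_e=r_k$ for $e\in B_k$, and $P_k=P_{k-1}\cup B_k$. The following properties are standard \cite{DR,Fuj}.

\begin{lemma}\label{lem:egal}
Let $y$ be egalitarian shares for $(L,F)$, and let $P$ be $F_{\le x}$ or $F_{<x}$.
\begin{enumerate}\itemsep0pt
\item[(i)] $y(P)=C(P\mid L)$. In particular, $y$ is covering.
\item[(ii)] $C(D\mid L\cup P)\ge|D|\min_{e\in F\setminus P}y_e$ for every non-empty $D\subseteq F\setminus P$.
\item[(iii)] If $C$ is submodular, then $y(S)\le C(S\mid L)$ for every $S\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_{k+1}\ge r_k$, since otherwise $B_k\cup B_{k+1}$ would have had a smaller ratio than $B_k$. Hence $P=P_k$ for some $k$. Now (i) follows by telescoping, and (ii) by the choice of $B_{k+1}$. For (iii), the choice of $B_k$ and submodularity give
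\[
y(S\cap B_k)\le C(S\cap B_k\mid L\cup P_{k-1})\le C\big(S\cap B_k\mid L\cup(S\cap P_{k-1})\big).
\]
The right-hand sides sum to $C(S\mid L)$.
\end{proof}

\subsection{Main Result for the Sweep Mechanism}

Recall that $\HH=H_n$ for separable costs and $\HH=H_{nm}$ otherwise.

\begin{theorem}\label{thm:main}
For general valuations, the Sweep Mechanism satisfies IR, NPT, OSP and WGSP, with the following guarantees.
\begin{enumerate}\itemsep0pt
\item[(a)] If $C$ is $\alpha$-average decreasing, then with average shares and $t=m$ it is $\alpha m$-budget balanced and $\alpha mH_n$-approximate.
\item[(b)] If $C$ is submodular, then with egalitarian shares and $t=m$ it is $m$-budget balanced and $m\HH$-approximate.
\item[(c)] If $C$ is subadditive, then with egalitarian shares and $t=2m$ it is $\rho$-budget balanced and $\rho$-approximate for $\rho=2m(1+\log_2n)\HH$.
\end{enumerate}
In cases (a) and (b) it runs in polynomial time.
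\end{theorem}

An excludable public good belongs to all three classes. By \cite{DMRS}, the ratios in (a) and (b) therefore have optimal order in $n$ for fixed $m$ and $\alpha$. The rest of this section proves the theorem.

\subsection{Cost Recovery and Computational Efficiency}

\begin{lemma}\label{lem:sweep}
Every sweep passes its test at some step $k\le s$. In particular, it removes at least one player.
\end{lemma}

\begin{proof}
Let $n_0\ge1$ players be active when the sweep starts, so that $|F|\le tn_0$. The preceding operation was a poll, so none of them is satisfied. Each therefore has an open pair. All open pairs lie in $F$ and have positive shares, so $s\ge1$.

Suppose that the test fails at every step. Let $n_k$ be the number of players who leave in step $k$, and let $f_k=|\{e\in F:y_e=x_k\}|$. At the poll of step $s$ no pair is open, so everybody leaves. Thus
\begin{equation}\label{eq:count}
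\sum_{k=1}^s(tn_k-f_k)\ge tn_0-|F|\ge0.
\end{equation}

Consider a player who leaves in step $k$. She was not satisfied at the previous poll, and prices have not changed since. So her bundle uses a pair locked in step $k$, and she pays at least $tx_k$. As the test fails at each step,
\[
\Delta_k:=\sum_{l=1}^kx_l(tn_l-f_l)<0\qquad(k=1,\dots,s).
\]
With $\Delta_0=0$, summation by parts gives
\[
\sum_{k=1}^s(tn_k-f_k)=\sum_{k=1}^s\frac{\Delta_k-\Delta_{k-1}}{x_k}
=\frac{\Delta_s}{x_s}+\sum_{k=1}^{s-1}\Delta_k\Big(\frac1{x_k}-\frac1{x_{k+1}}\Big)<0.
\]
This contradicts \eqref{eq:count}. Finally, $y(F_{\le x_k})>0$, so the test can be passed only after somebody has paid.
\end{proof}

Hence there are at most $n$ sweeps in total. A round that starts with $n'$ active players has $|F|\le mn'$, so it ends with fewer than $(m/t)n'$ active players. There are therefore at most $n$ rounds, and at most $1+\log_2n$ rounds if $t=2m$.

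Consider a round that starts with locked set $L$ and open set $F$, and ends with locked set $L'$ and open set $F'$. Let $\theta$ be the largest value $x_k$ at which one of its sweeps stopped, with $\theta=0$ if it had no sweep. By construction,
\begin{equation}\label{eq:round}
L'\subseteq L\cup F_{\le\theta}\qquad\text{and}\qquad F'\subseteq F\setminus F_{\le\theta}.
\end{equation}

\begin{lemma}\label{lem:recover}
With covering shares, the Sweep Mechanism recovers the cost.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sweep}, a round collects at least $y(F_{\le\theta})$. By \eqref{eq:round},
\[
y(F_{\le\theta})\ge C(F_{\le\theta}\mid L)\ge C(L')-C(L).
\]
Summing over the rounds, the payments cover the cost of the final locked set, which contains $A$.
\end{proof}

For the running time, note that a sweep has at most $nm$ steps. Polling a player takes two demand queries, one of them with infinite prices outside $L_i$, and two value queries. Average shares need $m$ cost queries. Egalitarian shares need at most $nm$ minimizations of a ratio $f(B)/|B|$. If $C$ is submodular, so is $f$. The discrete Newton method then minimizes the ratio with $O(nm)$ submodular function minimizations, each of which takes polynomial time \cite{Sch}.

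\subsection{IR, NPT and WGSP}

\begin{lemma}\label{lem:ic}
Every ascending mechanism satisfies IR, NPT, OSP and WGSP.
\end{lemma}

\begin{proof}
Prices are non-negative, and an optimal bundle is at least as good as the empty one. This gives NPT and IR.

For OSP, run each poll by asking the active players in turn whether they leave, and with which bundle. Consider such a question to a player $i$ with true valuation $v_i$. At the current prices, let
\[
u^+=\max_{S\subseteq M}\big(v_i(S)-q_i(S)\big),\qquad u^-=\max_{S\subseteq L_i}\big(v_i(S)-q_i(S)\big).
\]
Prices never fall, so no continuation gives her more than $u^+$. Every continuation in which she is truthful gives her at least $u^-$, because she ends with an optimal bundle and the prices of her locked items do not change.

If her truthful answer is to leave, she gets $u^+$, and no other answer can do better. If her truthful answer is to stay, then every other answer makes her leave now with at most $u^-$. This proves OSP.

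Finally, suppose that a coalition changes the outcome by misreporting. Consider the node at which the true and the declared profiles separate. The player questioned there belongs to the coalition, and by OSP she does not gain.
\end{proof}

\subsection{Budget Balance and Social Cost Approximation}

From now on $q$ denotes the final prices.

\begin{lemma}\label{lem:harm}
If $z$ is $\gamma$-bounded, then $z(S)\le\gamma\HH\,C(S)$ for all $S\subseteq E$.
\end{lemma}

\begin{proof}
Apply the definition to the $k$ pairs of $S$ with the largest entries. It shows that the $k$th largest entry is at most $\gamma C(S)/k$. Hence $z(S)\le\gamma H_{|S|}C(S)$. For separable costs, apply this bound to each item and sum.
\end{proof}

\begin{lemma}\label{lem:approx}
Suppose that an ascending mechanism recovers the cost and that always $q(S)\le\rho\,C(S)$ for all $S\subseteq E$, where $\rho\ge1$. Then it is $\rho$-budget balanced and $\rho$-approximate.
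\end{lemma}

\begin{proof}
The total payment is $q(A)\le\rho\,C(A)$. Since each $A_i$ is optimal at the final prices, every allocation $A^*$ satisfies
\[
\pi(A)\le\sum_i\big(v_i(M)-v_i(A_i)+q_i(A_i)\big)
\le\sum_i\big(v_i(M)-v_i(A_i^*)\big)+q(A^*)\le\rho\,\pi(A^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix an item $j$ and a non-empty $S\subseteq N$ with $x=\min_{i\in S}q_{ij}>0$. Consider the first raise that took a price of $j$ to $x$ or more. All pairs of $S\times\{j\}$ were still open, so $S$ was contained in the active set $X$ of that moment. Thus
\[
x\le m\,\frac{c_j(X)}{|X|}\le\alpha m\,\frac{c_j(S)}{|S|}.
\]
So $q$ is $\alpha m$-bounded, and Lemmas~\ref{lem:recover}, \ref{lem:harm} and~\ref{lem:approx} give the ratio. All recipients of $j$ pay the same price for it. Taking $S$ to be the set of recipients shows that they pay at most $\alpha m\,c_j(S)$ for $j$ in total.
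\end{proof}

For the other two parts, let $L^r,F^r,y^r$ be the locked set, the open set and the shares at the start of round $r$. We have $E=F^1\supseteq F^2\supseteq\cdots$. The next lemma adapts the cross-monotonicity of egalitarian shares \cite{Dutta} to a growing locked set.

\begin{lemma}\label{lem:mono}
If $C$ is submodular, egalitarian shares satisfy $y_e^r\le y_e^{r+1}$ for all $e\in F^{r+1}$.
\end{lemma}

\begin{proof}
Write $L,F,y$ for round $r$ and $L',F',y'$ for round $r+1$, and let $\theta$ be as in \eqref{eq:round}. Suppose that $x:=y'_e<y_e$. Define
\[
P=\{f\in F:y_f\le\max\{x,\theta\}\},\qquad P'=\{f\in F':y'_f\le x\},\qquad D=P'\setminus P.
\]
By \eqref{eq:round} we have $y_e>\theta$, so $e\in D$. Lemma~\ref{lem:egal}(ii) gives $C(D\mid L\cup P)>x|D|$.

On the other hand, \eqref{eq:round} shows that $L\cup P\supseteq L'\cup(P'\setminus D)$. By submodularity, and by Lemma~\ref{lem:egal}(i) and (iii) applied to $y'$,
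\[
C(D\mid L\cup P)\le C(P'\mid L')-C(P'\setminus D\mid L')\le y'(P')-y'(P'\setminus D)=y'(D)\le x|D|.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $r(e)$ be the last round $r$ with $e\in F^r$. By Lemma~\ref{lem:mono}, $q_e=m\,y_e^{r(e)}$.

For budget balance, let $A^r$ be the set of pairs of $A$ locked in round $r$. These pairs have $r(e)=r$, and $A^1\cup\dots\cup A^{r-1}\subseteq L^r$. By Lemma~\ref{lem:egal}(iii) and submodularity,
\[
q(A)=m\sum_ry^r(A^r)\le m\sum_rC(A^r\mid L^r)\le m\sum_rC(A^r\mid A^1\cup\dots\cup A^{r-1})=m\,C(A).
\]

For the ratio, it suffices by Lemmas~\ref{lem:recover}, \ref{lem:harm} and~\ref{lem:approx} to show that $q$ is $m$-bounded. Let $U\ne\emptyset$ and $x=\min_{e\in U}q_e/m$, and suppose that $C(U)<x|U|$. Choose an inclusion-minimal $W\subseteq U$ with $C(W)<x|W|$. It is non-empty. Let $e\in W$ minimize $r(e)$, and put $r=r(e)$. Then $W\subseteq F^r$ and $y^r_e\ge x$.

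Let $P=\{f\in F^r:y^r_f<x\}$ and $D=W\setminus P$, so that $e\in D$ and $W\setminus D\subseteq P$. Lemma~\ref{lem:egal}(ii), submodularity and the minimality of $W$ give, in this order,
\[
x|D|\le C(D\mid L^r\cup P)\le C(W)-C(W\setminus D)<x|W|-x|W\setminus D|=x|D|.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Extend $y^r$ by zero outside $F^r$. For a non-empty $U\subseteq F^r$, let $x=\min_{e\in U}y^r_e$ and $P=\{f\in F^r:y^r_f<x\}$. By Lemma~\ref{lem:egal}(ii) and subadditivity,
\[
x|U|\le C(U\mid L^r\cup P)\le C(U).
\]
So each $y^r$ is $1$-bounded. We have $q_e\le2m\sum_ry_e^r$, and there are at most $1+\log_2n$ rounds. Lemma~\ref{lem:harm} yields $q(S)\le2m(1+\log_2n)\HH\,C(S)$ for all $S\subseteq E$. Now apply Lemmas~\ref{lem:recover} and~\ref{lem:approx}.
\end{proof}

\section{Mechanisms for Symmetric Submodular Valuations}\label{sec:sym}

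For the valuations considered in \cite{BMS}, we can arrange that players buy everything promised to them. Prices then need no inflation.

Let $C$ be separable and write $T_j=\{i:(i,j)\in L\}$. A \emph{candidate} $(j,S)$ consists of an item $j$ and a non-empty set $S\subseteq X\setminus T_j$. Its \emph{rate} is $(c_j(T_j\cup S)-c_j(T_j))/|S|$. The Clock Mechanism (Algorithm~\ref{alg:clock}) keeps all open pairs at a common price $p$. Its \emph{restricted version} considers only candidates with $S=X\setminus T_j$. This version is close to the mechanism of \cite{BMS}, and its better ratio comes from the analysis.

\begin{algorithm}[ht]
\small\DontPrintSemicolon
\caption{Clock Mechanism}\label{alg:clock}
Set $X=N$, $L=\emptyset$ and $p=0$, and poll.\;
\While{$X\ne\emptyset$}{
 Choose a candidate $(j,S)$ of minimum rate $r$.\;
 If $r>p$, raise $p$ to $r$. Otherwise lock $S\times\{j\}$.\;
 Poll.\;
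}
\end{algorithm}

\begin{theorem}\label{thm:sym}
For symmetric submodular valuations, both versions of the Clock Mechanism satisfy IR, NPT, OSP and WGSP.
\begin{enumerate}\itemsep0pt
\item[(a)] If $C$ is separable and subadditive, the mechanism is budget balanced and $H_n$-approximate. It runs in polynomial time if the $c_j$ are submodular.
\item[(b)] If $C$ is $\alpha$-average decreasing, the restricted version is $\alpha$-budget balanced and $\alpha H_n$-approximate, and it runs in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
A player who stays at a poll has an open pair, so a candidate always exists. Every raise is followed by a departure or a lock before the next raise. Hence there are $O(nm)$ iterations, and Lemma~\ref{lem:ic} applies. The running times follow as in Section~\ref{sec:mech}.

We first show that $A=L$ at the end. Let $\delta_1\ge\dots\ge\delta_m$ be the declared marginal values of player $i$. Her items are locked one at a time. Suppose that the last one is her $k$th and is locked at price $p$. At the preceding poll she had $k-1$ locked items of price at most $p$, and all her other items had price $p$. If $\delta_k\le p$, she would have had an optimal bundle among the locked items and would have left. So $\delta_k>p$. Consequently she strictly prefers her $k$ locked items to every proper subset of them, and $A_i=L_i$.

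(a) We claim that every candidate always has rate at least $p$. This holds initially and after a raise, and polls only remove candidates. When $(j,S)$ is locked, its rate is therefore exactly $p$. If $(j,S')$ is a candidate just after this lock, then $(j,S\cup S')$ was one just before. So the marginal cost of $S'$ is at least $p|S\cup S'|-p|S|=p|S'|$, which proves the claim. Each lock thus adds the same amount to $q(L)$ and to $C(L)$. Since $A=L$, the mechanism is budget balanced.

Now fix $j$ and a non-empty $S\subseteq N$ with $x=\min_{i\in S}q_{ij}>0$. At the raise that first took $p$ to $x$ or more, all pairs of $S\times\{j\}$ were open. So $(j,S)$ was a candidate, and its rate was at least $x$. By subadditivity, $x\le c_j(S)/|S|$. Thus $q$ is $1$-bounded, and Lemmas~\ref{lem:harm} and~\ref{lem:approx} give the ratio $H_n$.

(b) In the restricted version an item $j$ is locked at most once, for all of $X$, at a price $p\ge c_j(X)/|X|$. Since $A=L$, the cost is recovered. For $j$, $S$ and $x$ as in (a), at the same raise we had $T_j=\emptyset$ and $S\subseteq X$. Hence
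\[
x\le c_j(X)/|X|\le\alpha\,c_j(S)/|S|.
\]
So $q$ is $\alpha$-bounded, which gives the ratio $\alpha H_n$. All recipients of an item pay the same price for it, so the same inequality gives $\alpha$-budget balance.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{The Dependence on the Number of Items}

The next theorem uses only additive valuations and public goods, whose costs are submodular and $1$-average decreasing. We allow $\beta=\infty$, which means that only cost recovery is required.

\begin{theorem}\label{thm:osp}
Let $m\ge2$, and let item $\ell\in\{1,\dots,m\}$ cost $c_\ell=(4n)^{\ell-1}$ whenever somebody receives it. If an OSP mechanism for additive valuations is $\beta$-budget balanced and $\rho$-approximate with $\rho\le\sqrt n/8$, then $\min\{\beta,\rho\}>(m-1)/30$.
\end{theorem}

\begin{proof}
Put $d=m-1$ and $\mu=\min\{\beta,\rho\}\ge1$, and suppose that $\mu\le d/30$. Let $x=1/(60\rho)$, so that $nx>\rho$. For $\ell\ge2$ let $u_\ell=c_\ell/(4n)\ge1$. We use the following additive valuations, which we call \emph{types}. Values not mentioned are zero, and $\ell\ge2$.
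\begin{itemize}\itemsep0pt
\item $\sigma$ has value $x$ for item $1$.
\item $\tau(\ell,a)$ has value $2x$ for item $1$ and $au_\ell$ for item $\ell$, where $a\in\{0,\dots,n\}$.
\item $\omega(\ell,a)$ has value $au_\ell$ for item $\ell$, where $a\in\{1,\dots,n\}$.
\end{itemize}

\emph{Step 1: the first guarantee.} Call a node $h$ \emph{safe} if some player $i$ has a type in $D_i(h)$ that gets positive utility against all valuations of the others in $D(h)$. If no proper ancestor of $h$ is safe, then the following holds.
\begin{quote}
$(*)$ If the outcome of some $w\in D(h)$ would give positive utility to player $i$ with type $\vartheta$, then $\vartheta\in D_i(h)$.
\end{quote}
Indeed, otherwise $\vartheta$ and $w_i$ are separated at a proper ancestor of $h$, and OSP makes that ancestor safe.

Follow the path of the profile $(\sigma,\dots,\sigma)$. Its optimal social cost is at most $1$ and $nx>\rho$, so some player receives item $1$. She pays at most $x$. If no earlier node is safe, then $(*)$ with the type $\tau(2,0)$ shows that the leaf is safe. So the path has a first safe node $h$. Let player $i_0$ and type $\vartheta_0$ witness that it is safe.

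Let $W$ be the set of players $i$ who receive item $1$ in some profile of $D(h)$ in which $i$ has type $\sigma$. By IR and $(*)$, all types $\tau(\ell,a)$ lie in $D_i(h)$ for $i\in W$.

\emph{Step 2: low values remain possible.} For $i\in W$ and $\ell\ge2$, let $a_{i\ell}$ be the least $a$ with $\omega(\ell,a)\in D_i(h)$, or $n+1$ if there is none. By $(*)$ and NPT,
\begin{equation}\label{eq:pay}
p_i\ge(a_{i\ell}-1)u_\ell\quad\text{whenever $i$ receives $\ell$ in a profile of $D(h)$.}
\end{equation}
Fix $\ell$. We consider two profiles of $D(h)$ in which the players outside $W$ have type $\sigma$. In both, the optimal social cost is at most $c_1+c_\ell\le5nu_\ell$.

In the first, each $i\in W$ has type $\tau(\ell,\max\{a_{i\ell}-2,0\})$. Since $2x<u_\ell$, IR and \eqref{eq:pay} show that no player with $a_{i\ell}\ge2$ receives $\ell$. The lost value is at most $5\rho nu_\ell$, so $\sum_{i\in W}(a_{i\ell}-2)\le5\rho n$. Hence $\sum_{i\in W}a_{i\ell}\le7\rho n$. In particular, at most $7\rho$ players have $a_{i\ell}=n+1$.

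In the second, each $i\in W$ has type $\tau(\ell,n)$. At most $5\rho$ players of $W$ miss item $\ell$. No item above $\ell$ is provided, since it would cost at least $16n^2u_\ell>5\rho nu_\ell$. So the cost is at most $c_1+\dots+c_\ell\le6nu_\ell$. By budget balance and \eqref{eq:pay}, the numbers $a_{i\ell}$ of the recipients of $\ell$ in $W$ sum to at most $6\beta n+n\le7\beta n$.

Let $Y_\ell$ consist of the players of $W$ who have $a_{i\ell}=n+1$ or miss $\ell$ in the second profile. We have shown that
\begin{equation}\label{eq:Y}
|Y_\ell|\le12\rho\qquad\text{and}\qquad\sum_{i\in W\setminus Y_\ell}a_{i\ell}\le7\mu n.
\end{equation}

\emph{Step 3: spreading the players over the items.} Call $i\in W$ \emph{bad} if she lies in more than $d/4$ of the sets $Y_\ell$, and \emph{good} otherwise. By \eqref{eq:Y}, at most $48\rho$ players are bad. Let $s_i=\sum_{\ell:\,i\notin Y_\ell}a_{i\ell}$, so that $\sum_{i\in W}s_i\le7\mu nd$.

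We build a profile of $D(h)$. The \emph{load} of an item $\ell\ge2$ is the total value for $\ell$ assigned so far, divided by $u_\ell$. The item is \emph{full} if its load is at least $2n$. First give $i_0$ the type $\vartheta_0$, which creates load at most $n$. Then take the good players $i\ne i_0$ in turn. Among the non-full items $\ell$ with $i\notin Y_\ell$, choose one with the smallest $a_{i\ell}$, and give $i$ the type $\omega(\ell,a_{i\ell})$.

As long as at most $d/4$ items are full, a good player has at least $d/2$ items to choose from, so she adds load at most $2s_i/d$. The total load then remains at most $n+14\mu n\le15\mu n$, and so at most $7.5\mu\le d/4$ items are full. By induction, the process places all these players. Every load stays below $3n$. Give all remaining players the type $\sigma$.

In this profile, the total value for an item $\ell\ge2$ is less than $3nu_\ell<c_\ell$. Players of type $\sigma$ outside $W$ do not receive item $1$, so the value obtained from item $1$ is at most $(48\rho+2)x<1=c_1$. By IR and cost recovery, nothing is allocated. Hence $i_0$ does not get positive utility, contrary to the choice of $\vartheta_0$.
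\end{proof}

\subsection{The Dependence on $\alpha$}

We combine the random valuations of \cite{DMRS} with a hidden-set argument of the kind used in \cite{SF}.

\begin{theorem}\label{thm:query}
Let $\alpha\ge1$ and $m=2$. Consider a strategyproof, cost-recovering mechanism for symmetric submodular valuations and $\alpha$-average decreasing costs. If it accesses $c_1$ and $c_2$ only through fewer than $2^{\sqrt n}$ value queries, then its ratio is at least $\alpha(g-6)/8$, where $g=\lfloor\frac12\log_2n\rfloor$.
\end{theorem}

\begin{proof}
We may assume that $g\ge7$. For $j=1,2$ and $S\ne\emptyset$, let $c_j(S)=1$ if $|S|\le\sqrt n$, and $c_j(S)=\alpha$ otherwise. Player $i$ has value $w_i$ for every non-empty bundle. The $w_i$ are independent. Each equals $\alpha2^k/(4n)$ with probability $2^{-k}$ for $k=1,\dots,g$, and is zero otherwise.

Fix the values of all players but $i$. By strategyproofness, all values of $w_i$ for which $i$ is served lead to the same payment $z$. By IR, her expected payment is at most $z\Pr[w_i\ge z]\le\alpha/(2n)$. By Markov's inequality, the total payment is less than $\alpha$ with probability at least $1/2$.

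The sum $\sum_iw_i$ has mean $\alpha g/4$ and variance at most $\alpha^22^{g+1}/(16n)\le\alpha^2/8$. By Chebyshev's inequality, it is at least $\alpha g/4-\alpha$ with probability at least $7/8$.

Fix a profile for which both events occur. By cost recovery, each item goes to at most $\sqrt n$ players. Every $w_i$ is at most $\alpha/(4\sqrt n)$, so the value served is at most $\alpha/2$. The lost value is therefore at least $\alpha(g-6)/4$.

Now put each player into $N_1$ or $N_2$ independently and uniformly. Obtain $c'_j$ from $c_j$ by setting the cost of all non-empty subsets of $N_j$ to $1$. The functions $c_j$ and $c'_j$ are non-decreasing and take values in $[1,\alpha]$ on non-empty sets, so they are $\alpha$-average decreasing. A fixed query distinguishes $c'_j$ from $c_j$ with probability at most $2^{-\sqrt n}$. Hence, for some partition, no query of the run above changes its answer, and the mechanism returns the same allocation for $c'_1,c'_2$. But for these costs, giving item $j$ to $N_j$ has social cost at most $2$.
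\end{proof}

\section{Discussion}

For a fixed number of items, Theorem~\ref{thm:main} shows that constant budget balance and a logarithmic ratio need no assumption on the valuations beyond monotonicity. For submodular costs they do not need separability either. For symmetric submodular valuations, Theorem~\ref{thm:sym}(a) covers every separable subadditive cost function. This includes the example in \cite[Proposition 5.1]{BMS}, which lies outside both classes studied there. Theorems~\ref{thm:sym}(b) and~\ref{thm:query} show that, as $n$ grows, $\Theta(\alpha\log n)$ is the optimal polynomial-time ratio with value queries in the setting of \cite[Theorem 3.4]{BMS}.

Three questions remain open. First, for general valuations and subadditive costs we lose an extra factor $\log n$, because shares may fall between rounds while prices cannot. We do not know whether this loss is necessary, and we claim no polynomial running time for arbitrary subadditive costs. Second, for submodular costs and $m\le\sqrt n$, the best ratio of a cost-recovering OSP mechanism lies between $\Omega(m+\log n)$ and $O(m\log n)$, and we have not closed this gap. Third, the proof of Theorem~\ref{thm:osp} uses obvious strategyproofness in an essential way, so it does not determine the dependence on $m$ for all WGSP mechanisms.

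\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{Aus} L.~M. Ausubel. An efficient ascending-bid auction for multiple objects. \emph{American Economic Review} 94(5), 2004.
\bibitem{BMS} G.~Birmpas, E.~Markakis and G.~Sch\"afer. Cost sharing over combinatorial domains: complement-free cost functions and beyond. ESA 2019. Journal version: \emph{ACM Transactions on Economics and Computation} 10(1), 2022. Statements are cited from arXiv:1910.06384.
\bibitem{BlMS} Y.~Bleischwitz, B.~Monien and F.~Schoppmann. To be or not to be (served). WINE 2007.
\bibitem{DMRS} S.~Dobzinski, A.~Mehta, T.~Roughgarden and M.~Sundararajan. Is Shapley cost sharing optimal? \emph{Games and Economic Behavior} 108, 2018.
\bibitem{DO} S.~Dobzinski and S.~Ovadia. Combinatorial cost sharing. EC 2017. arXiv:1704.08480.
\bibitem{Dutta} B.~Dutta. The egalitarian solution and reduced game properties in convex games. \emph{International Journal of Game Theory} 19, 1990.
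\bibitem{DR} B.~Dutta and D.~Ray. A concept of egalitarianism under participation constraints. \emph{Econometrica} 57(3), 1989.
\bibitem{Fuj} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5(2), 1980.
\bibitem{GL} L.~Golowich and S.~Li. On the computational properties of obviously strategy-proof mechanisms. arXiv:2101.05149.
\bibitem{Li} S.~Li. Obviously strategy-proof mechanisms. \emph{American Economic Review} 107(11), 2017.
\bibitem{MRS} A.~Mehta, T.~Roughgarden and M.~Sundararajan. Beyond Moulin mechanisms. \emph{Games and Economic Behavior} 67(1), 2009.
\bibitem{Moulin} H.~Moulin. Incremental cost sharing: characterization by coalition strategy-proofness. \emph{Social Choice and Welfare} 16, 1999.
\bibitem{MS} H.~Moulin and S.~Shenker. Strategyproof sharing of submodular costs: budget balance versus efficiency. \emph{Economic Theory} 18, 2001.
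\bibitem{PT} M.~Pycia and P.~Troyan. A theory of simplicity in games and mechanism design. \emph{Econometrica} 91(4), 2023.
\bibitem{Ron} S.~Ron. Impossibilities for obviously strategy-proof mechanisms. SODA 2024. arXiv:2311.02589.
\bibitem{RS} T.~Roughgarden and M.~Sundararajan. Quantifying inefficiency in cost-sharing mechanisms. \emph{Journal of the ACM} 56(4), 2009.
\bibitem{Sch} A.~Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{Journal of Combinatorial Theory, Series B} 80, 2000.
\bibitem{SF} Z.~Svitkina and L.~Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing} 40(6), 2011.
\end{thebibliography}

\end{document}
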